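\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=4pt}
\setlist[itemize]{leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Corep}{\operatorname{Corep}}
\newcommand{\add}{\operatorname{add}}
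\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title[A short proof of the depth-two characterization]{A short proof of the depth-two characterization of fiber functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ghosh and Palcoux showed that the finite tensor categories with a fiber functor are exactly those generated by a connected algebra of depth at most two, and that such an algebra is Frobenius and is the regular comodule algebra of a Hopf algebra. We give a short proof of the whole statement over any field. Each module over the algebra is shown to be the cokernel of a matrix of scalars. The Frobenius structure then comes from comparing two lengths, the fiber functor from multiplying two bases, and the identification with the regular algebra from the Yoneda lemma. Beyond elementary category theory, only Tannaka reconstruction is used.
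\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An irreducible subfactor of finite index and depth two comes from a finite-dimensional Hopf algebra \cite{Szymanski,Longo}. Ghosh and Palcoux \cite{GP} recently established a version of this Ocneanu--Szyma\'nski theorem for finite tensor categories, with no semisimplicity assumption and no restriction on the field. We reprove their result by reducing it to linear algebra. The theorems on Hopf modules and integrals, which are inputs to the original proof, are not needed here.

We work over a field $k$, with $k$-linear categories and functors. The letter $\C$ stands for a \emph{finite tensor category}: it is finite abelian, monoidal and rigid, $\otimes$ is exact in each variable, and the unit $\one$ is simple with $\End(\one)=k$. By a \emph{fiber functor} we mean a strong monoidal functor $\C\to\Vect_k$ that is exact and faithful. We call an algebra $(A,m,e)$ in $\C$ \emph{connected} when $e$ is a basis of $\Hom(\one,A)$. We say that $A$ \emph{tensor-generates} $\C$ when the subquotients of finite sums $\bigoplus_i A^{\otimes r_i}$, with $r_i\geq0$, exhaust the objects of $\C$.

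\subsection{Depth at most two}
Let $\C_A$ be the category of right $A$-modules in $\C$. Following \cite[Definition~3.1]{GP}, place the object $A^{\otimes r}\in\C$ at level $2r$ and the module $A^{\otimes r}\otimes A\in\C_A$ at level $2r+1$. The \emph{depth} of $A$ is the supremum of the levels having an indecomposable summand that occurs at no lower level of the same parity. If $\add(A)\subseteq\C_A$ denotes the summands of the modules $A^{\oplus n}$, then
\begin{equation}\label{eq:depth}
\depth(A)\leq2
\quad\Longleftrightarrow\quad
A^{\otimes r}\otimes A\in\add(A)\ \text{ for all }r\geq0.
\end{equation}
Indeed, the right side says that no odd level above one has a new summand. On forgetting the action, it also excludes new summands at the even levels above two.

\subsection{The theorem}
For a Hopf algebra $H$, let $\Corep(H)$ be its category of finite-dimensional left comodules.

\begin{theorem}[{Ghosh--Palcoux \cite[Theorem~1.1]{GP}}]\label{thm:main}
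For a finite tensor category $\C$ over any field, these two properties are equivalent:
\begin{enumerate}
\item there is a fiber functor on $\C$;
\item some connected algebra $A$ of depth at most two tensor-generates $\C$.
\end{enumerate}
Any $A$ as in \textup{(ii)} has a Frobenius structure. For any such $A$ there are a finite-dimensional Hopf algebra $H$ and a tensor equivalence $\C\simeq\Corep(H)$ under which $A$ is isomorphic, as an algebra, to the regular comodule algebra $H$.
\end{theorem}

Each hypothesis in (ii) has one job. Generation makes every module a quotient of a sum of odd levels, and depth two replaces this sum by copies of $A$. Every module is therefore the cokernel of a map $A^{\oplus p}\to A^{\oplus q}$, and connectedness says that this map is a matrix over $k$.

\subsection{Historical context}
Ocneanu's description of depth-two subfactors was proved by Szyma\'nski \cite{Szymanski} and by Longo \cite{Longo}. M\"uger \cite[\S6.3]{Muger} gave a categorical form in the semisimple case. M\"uger--Tuset \cite{MT} obtain a fiber functor from a connected algebra for which every free module is a sum of copies of the regular one. Algebras with $A\otimes A\cong A^{\oplus n}$ in $\C_A$ also occur, under the name \emph{self-trivializing}, in the work of Brugui\`eres--Natale \cite{BN} on exact sequences.

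The closest work is \cite{GP}, which contains the only proof of Theorem~\ref{thm:main} known to us. We keep its intermediate goal, that every module is a sum of copies of $A$ \cite[Proposition~4.1]{GP}. We also keep its use of injectivity to improve subquotients, a device already present in Etingof--Ostrik \cite[\S2]{EO}. No result of \cite{GP} is assumed. The proof becomes simpler at five points.
\begin{itemize}
\item To describe the modules, \cite{GP} uses the coincidence of projectives and injectives, builds a projective generator of $\C_A$, and applies Morita theory. We use one injective object and row reduction.
\item For the fiber functor, \cite{GP} transports a module-category structure to $\Vect_k$. We check that a product of two bases is a basis.
\item To identify $A$ with $H$, \cite{GP} computes two internal endomorphism algebras. Our fiber functor is the linear dual of $\Hom(-,A)$, so the Yoneda lemma suffices.
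\item For the Frobenius structure, \cite{GP} passes to $H$ and quotes \cite[Theorem~11.11]{GP0}, which rests on the Larson--Sweedler theorem. We compare the lengths of $A$ and $A^*$.
\item For (i)$\Rightarrow$(ii), \cite{GP} uses the Larson--Sweedler theorem and the fundamental theorem of Hopf modules. We use two explicit maps.
\end{itemize}

The individual tools have precedents. Covering an object by means of an evaluation map is standard; see for instance \cite[\S2]{BEO}. Contravariant Hom functors serve as fiber functors in B\'alint--Szlach\'anyi \cite{BS}. The length comparison is the dimension count of Larson--Sweedler \cite{LS}, carried out inside $\C$. Lemmas~\ref{lem:frob} and~\ref{lem:regular} are well known and are proved only for completeness.

\smallskip\noindent\emph{Organization.}
Section~\ref{sec:prelim} collects conventions. Section~\ref{sec:modules} determines the $A$-modules, and Section~\ref{sec:fiber} deduces the Frobenius structure and the fiber functor. The proof is finished in Section~\ref{sec:hopf}. Section~\ref{sec:hyp}, which is not needed for the theorem, comments on the hypotheses.

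\section{Conventions and standard facts}\label{sec:prelim}

\subsection{Lengths and duals}
Associativity and unit constraints are omitted. Since $\C$ is finite, its Hom spaces are finite-dimensional, each object $X$ has a finite length $\ell(X)$, and there is a nonzero injective object. The two duals of $X$ have evaluations
\[
\ev_X:X^*\otimes X\to\one,\qquad \ev'_X:X\otimes{}^*X\to\one .
\]
Duality is an anti-equivalence of $\C$, so $\ell(X^*)=\ell(X)$.

\subsection{Modules}
The category $\C_A$ is abelian, with the kernels and cokernels of $\C$. We write $\Hom_A$ for its morphisms and $r_M$ for the action on a module $M$. For $X\in\C$ there is a natural bijection
\begin{equation}\label{eq:free}
\Hom(X,M)\cong\Hom_A(X\otimes A,M),\qquad
f\longmapsto\hat f=r_M\circ(f\otimes\id_A),
\end{equation}
whose inverse is restriction along $\id_X\otimes e$. If $A$ is connected, it gives $\End_A(A)=k$. In that case $e$ is a monomorphism, because it is nonzero and $\one$ is simple; hence $X$ embeds in $X\otimes A$.

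The dual $A^*$ is a right $A$-module. Its action is defined by
$\ev_A\circ(r_{A^*}\otimes\id)=\ev_A\circ(\id\otimes m)$,
and the module axioms follow from the algebra axioms.

\subsection{Frobenius structures}
A \emph{Frobenius structure} on $A$ is a coalgebra structure $(d,\lambda)$ whose coproduct $d:A\to A\otimes A$ is left and right $A$-linear. The following criterion is one of the usual equivalent definitions \cite{FS}, \cite[Theorem~5.1]{BT}.

\begin{lemma}\label{lem:frob}
If $A\cong A^*$ in $\C_A$, then $A$ has a Frobenius structure.
\end{lemma}
\begin{proof}
The isomorphism turns evaluation and coevaluation into maps $b:A\otimes A\to\one$ and $c:\one\to A\otimes A$ satisfying the triangle identities. Its $A$-linearity gives $b(m\otimes\id)=b(\id\otimes m)$. Set
\[
\lambda=b(e\otimes\id),\qquad
d=(m\otimes\id)(\id\otimes c),\qquad
d'=(\id\otimes m)(c\otimes\id),
\]
so that $\lambda m=b$. The duality bijection $u\mapsto(\id\otimes b)(u\otimes\id)$ sends both $d$ and $d'$ to $m$, whence $d=d'$. By associativity, $d$ is left linear, $d'$ is right linear, and $(d'\otimes\id)d=(\id\otimes d)d'$. The counit laws $(\lambda\otimes\id)d=\id=(\id\otimes\lambda)d'$ are the triangle identities.
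\end{proof}

\section{From depth two to a scalar presentation}\label{sec:modules}

In this section and the next, $A$ is a connected algebra of depth at most two that tensor-generates $\C$.

\begin{proposition}\label{prop:modules}
Every right $A$-module is isomorphic to some $A^{\oplus n}$, and every short exact sequence in $\C_A$ splits.
\end{proposition}
\begin{proof}
Let $M$ be a right $A$-module.

\smallskip\noindent\emph{Step 1: $M$ is a quotient of copies of $A$.}
Choose an injective object $I\neq0$ of $\C$, and put $Z={}^*I\otimes M$ and $J=I\otimes Z$. The object $J$ is injective, since $\Hom(-,J)\cong\Hom(-\otimes{}^*Z,I)$ is exact. The map $\ev'_I$ is nonzero and $\one$ is simple, so $\ev'_I\otimes\id_M:J\to M$ is an epimorphism.

By generation, $J$ is a subquotient of a finite sum $T$ of tensor powers of $A$; that is, $J$ embeds in a quotient of $T$. This embedding splits by injectivity, so $J$ is itself a quotient of $T$. We obtain an epimorphism $f:T\to M$ in $\C$. The module map $\hat f:T\otimes A\to M$ restricts to $f$, so it too is an epimorphism. By \eqref{eq:depth}, the module $T\otimes A$ is a quotient of some $A^{\oplus q}$. Hence so is $M$.

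\smallskip\noindent\emph{Step 2: row reduction.}
Applying Step~1 to the kernel of $A^{\oplus q}\to M$ gives an exact sequence of modules
\[
A^{\oplus p}\xrightarrow{\ u\ }A^{\oplus q}\longrightarrow M\longrightarrow0.
\]
As $\End_A(A)=k$, the map $u$ is a matrix over $k$. Invertible row and column operations bring it to the form $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, so its cokernel $M$ is isomorphic to $A^{\oplus(q-\operatorname{rank}u)}$. It follows that every morphism of $\C_A$ has this block form in suitable decompositions. In particular, epimorphisms split.
\end{proof}

\section{The Frobenius structure and the fiber functor}\label{sec:fiber}

\subsection{Comparing lengths}
\begin{proposition}\label{prop:frob}
The algebra $A$ has a Frobenius structure.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:modules}, $A^*\cong A^{\oplus n}$ in $\C_A$. Since $\ell(A^*)=\ell(A)>0$, we have $n=1$. Apply Lemma~\ref{lem:frob}.
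\end{proof}

\subsection{Multiplying bases}
The \emph{convolution} of $f:X\to A$ and $g:Y\to A$ is
\[
f*g=m\circ(f\otimes g):X\otimes Y\longrightarrow A.
\]
It is defined for any algebra, and is natural, bilinear and associative, with unit $e$. We write $V^\vee$ for the dual of a vector space $V$.

\begin{proposition}\label{prop:fiber}
Convolution gives isomorphisms
\begin{equation}\label{eq:conv}
\Hom(X,A)\otimes_k\Hom(Y,A)\xrightarrow{\ \sim\ }\Hom(X\otimes Y,A).
\end{equation}
Their transposes, with that of $k\cong ke=\Hom(\one,A)$, make $F(X)=\Hom(X,A)^\vee$ a fiber functor.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:modules}, there are module isomorphisms
\[
(\hat f_i)_{i}:X\otimes A\to A^{\oplus s},\qquad
(\hat g_j)_{j}:Y\otimes A\to A^{\oplus t}.
\]
Together they give a module isomorphism
\[
X\otimes Y\otimes A\longrightarrow(X\otimes A)^{\oplus t}\longrightarrow A^{\oplus st}
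\]
with components $\hat f_i\circ(\id_X\otimes\hat g_j)=\widehat{f_i*g_j}$. Since $\End_A(A)=k$, the components of any module isomorphism $M\to A^{\oplus n}$ form a basis of $\Hom_A(M,A)$. By \eqref{eq:free}, the families $(f_i)$, $(g_j)$ and $(f_i*g_j)$ are therefore bases of the three Hom spaces in \eqref{eq:conv}. So \eqref{eq:conv} is bijective. The coherence axioms for $F$ are the transposes of the associativity and unit laws for convolution.

The functor $\Hom(-,A)\cong\Hom_A(-\otimes A,A)$ is exact, because $-\otimes A$ is exact and short exact sequences of modules split. If $X\neq0$, then $X\otimes A\neq0$, so $\dim_k F(X)=s>0$. Thus $F$ is exact and kills no nonzero object, and hence it is faithful.
\end{proof}

\section{The regular comodule algebra}\label{sec:hopf}

\subsection{Comodules and reconstruction}
We use Tannaka reconstruction in the following form; see \cite{Ulbrich}, \cite[\S\S2.2--2.3]{Schauenburg} and \cite[Theorems~5.3.12 and~5.4.1]{EGNO}. One passes from right to left comodules by taking the coopposite Hopf algebra.

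\begin{theorem}[Reconstruction]\label{thm:tannaka}
Let $F$ be a fiber functor on a finite tensor category $\C$ over $k$. There are a finite-dimensional Hopf algebra $H$, with bijective antipode, and a tensor equivalence $\C\simeq\Corep(H)$ under which $F$ is monoidally isomorphic to the forgetful functor.
\end{theorem}

Let $H$ be such a Hopf algebra, with coproduct $\Delta(h)=h_{(1)}\otimes h_{(2)}$, counit $\eps$ and antipode $S$. Coactions are written $\rho(x)=x_{(-1)}\otimes x_{(0)}$; on a tensor product, $\rho(x\otimes y)=x_{(-1)}y_{(-1)}\otimes x_{(0)}\otimes y_{(0)}$. The \emph{regular comodule algebra} is $(H,m_H,e_H)$ with coaction $\Delta$.

\begin{lemma}\label{lem:regular}
Let $X\in\Corep(H)$.
\begin{enumerate}
\item The map $f\mapsto\eps\circ f$ is a natural isomorphism $\Hom_{\Corep(H)}(X,H)\cong X^\vee$. It takes convolution to the tensor product of functionals, and $e_H$ to $\id_k$.
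\item $X\otimes H\cong H^{\oplus\dim X}$ as right $H$-modules in $\Corep(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $\xi\in X^\vee$, the map $(\id\otimes\xi)\rho:X\to H$ is colinear, and its composite with $\eps$ is $\xi$. For colinear $f$ we have $(\id\otimes\eps f)\rho=(\id\otimes\eps)\Delta f=f$. This proves bijectivity. The remaining claims hold because $\eps$ is an algebra map.

(ii) Let $X_0$ be the space $X$ with trivial coaction, so that $X_0\otimes H\cong H^{\oplus\dim X}$. Consider the right $H$-linear map
\begin{equation}\label{eq:beta}
\beta:X\otimes H\to X_0\otimes H,\qquad x\otimes h\mapsto x_{(0)}\otimes x_{(-1)}h.
\end{equation}
It is colinear, as both $\rho\beta$ and $(\id\otimes\beta)\rho$ send $x\otimes h$ to $x_{(-2)}h_{(1)}\otimes x_{(0)}\otimes x_{(-1)}h_{(2)}$. Its inverse is $x\otimes h\mapsto x_{(0)}\otimes S^{-1}(x_{(-1)})h$.
\end{proof}

\subsection{Proof of the characterization}
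\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By Theorem~\ref{thm:tannaka} we may take $\C=\Corep(H)$. The regular comodule algebra is connected, by Lemma~\ref{lem:regular}(i) with $X=k$. It tensor-generates, since $X\subseteq X\otimes H\cong H^{\oplus\dim X}$ for every $X$. Its depth is at most two, by \eqref{eq:depth} and Lemma~\ref{lem:regular}(ii) with $X=H^{\otimes r}$. This proves (ii).

Now let $A$ be any algebra as in (ii). It is Frobenius by Proposition~\ref{prop:frob}, and Proposition~\ref{prop:fiber} gives the fiber functor $F=\Hom(-,A)^\vee$. This proves (i).

It remains to identify $A$. By Theorem~\ref{thm:tannaka} we may take $\C=\Corep(H)$, with $F$ monoidally isomorphic to the forgetful functor. Transposing gives a natural isomorphism $\Hom(X,A)\cong X^\vee$ that takes convolution to the tensor product of functionals, and $e$ to $\id_k$. Combined with Lemma~\ref{lem:regular}(i), it yields a natural isomorphism
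\[
\Hom(X,A)\cong X^\vee\cong\Hom(X,H)
\]
preserving convolution and its unit. By the Yoneda lemma this is $f\mapsto\varphi\circ f$ for an isomorphism $\varphi:A\to H$ of comodules. Then $\varphi\circ e=e_H$ and
\[
\varphi\circ m=\varphi\circ(\id_A*\id_A)=\varphi*\varphi=m_H\circ(\varphi\otimes\varphi).
\]
So $\varphi$ is an isomorphism of algebras.
\end{proof}

\begin{remark}
For $A=H$, Propositions~\ref{prop:modules} and~\ref{prop:frob} say that finite-dimensional Hopf modules are sums of copies of $H$, and that $H$ has a nondegenerate integral $\lambda:H\to k$. These classical results \cite{LS} are thus by-products of the argument.
\end{remark}

\section{The role of the hypotheses}\label{sec:hyp}

\subsection{One epimorphism suffices}
The proof used the odd levels only as quotients of copies of $A$. The depth hypothesis can therefore be weakened.

\begin{corollary}
A connected algebra $A$ that tensor-generates $\C$ has depth at most two if and only if there is an epimorphism $A^{\oplus n}\to A\otimes A$ in $\C_A$ for some $n$.
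\end{corollary}
\begin{proof}
Necessity follows from \eqref{eq:depth}. Conversely, tensor the epimorphism on the left with powers of $A$. By induction, every module $A^{\otimes r}\otimes A$ is a quotient of copies of $A$. The proof of Proposition~\ref{prop:modules} now applies unchanged. Hence every module is a sum of copies of $A$, and the right side of \eqref{eq:depth} holds.
\end{proof}

\subsection{An infinite-dimensional example}
In Proposition~\ref{prop:modules}, finiteness of $\C$ served only to supply the injective object that turns subquotients into quotients. A familiar example shows that some finiteness is needed.

\begin{example}
Let $B$ be a Borel subgroup of $G=\mathrm{SL}_2(\mathbb C)$. The restriction map $\pi:\mathcal O(G)\to\mathcal O(B)$ makes $R=\mathcal O(G)$ an algebra in the category of all left $\mathcal O(B)$-comodules. It is connected, since regular functions on $B\backslash G\cong\mathbb P^1$ are constant. Formula~\eqref{eq:beta}, for the Hopf algebra $R$, shows that the module $R\otimes R$ is a sum of copies of $R$. Each finite-dimensional comodule embeds in copies of $\mathcal O(B)$, so it is a subquotient of copies of $R$. However, the nonzero module $\ker\pi$ has no nonzero coinvariants, and so it is not a sum of copies of $R$.
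\end{example}

\end{document}
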